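\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Ball coverings of von Neumann algebras]{The ball-covering property of
von Neumann algebras via Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Kudaybergenov and Liu proved that a von Neumann algebra has the
(uniform) ball-covering property exactly when it is atomic and its predual is
separable. We give a short proof, in which a single application of Baire's
theorem yields both atomicity and separability. We also shorten the proofs of
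their covering theorems for noncommutative symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}

Following Cheng \cite{Cheng}, we say that a normed space has the
\emph{ball-covering property} (BCP) if countably many balls, open or closed,
none of which contains $0$, cover its unit sphere. If the balls can be chosen
to have bounded radii and to miss a fixed neighbourhood of $0$, then the space
has the \emph{uniform ball-covering property} (UBCP) \cite{LZ2021}.

Every separable space has the UBCP. For non-separable spaces the matter depends
on the norm: $\ell_\infty$ has the BCP \cite{Cheng}, while the isomorphic space
$L_\infty(0,1)$ does not \cite{LZ2020}. Liu, Liu, Lu and Zheng \cite{LLLZ}
showed that $B(\ell_2)$ has the UBCP. These examples were explained by Huang,
Kudaybergenov and Liu \cite[Theorem 3.8]{HKL}: for a von Neumann algebra $\cM$,
both the BCP and the UBCP are equivalent to $\cM$ being atomic with separable
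predual.

The harder half of their theorem is necessity, which they prove in two cases.
For atomless algebras they use maximal abelian subalgebras, conditional
expectations, singular states and Takesaki's criterion for singularity. This
part was motivated by an argument of Ozawa; see \cite[Remark 3.7]{HKL} for the
underlying result, which is due independently to Ozawa and Vaes. Atomic
algebras that are not $\sigma$-finite are then excluded by a different argument.

Necessity can also be assembled from three results in Banach space theory. The
predual of an atomless algebra has the Daugavet property \cite{Oikhberg}; the
dual of a space with the Daugavet property fails the BCP
(\cite[Lemma 2.12]{KSSW}, \cite[Lemma 5.1]{CLL}); and a dual space with the BCP
has a separable predual (\cite{GLM}, see also \cite{LMS}). This route again has
two cases, and it moves the work into the cited theorems. One is led to ask the
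following.

\begin{question}
Can atomicity and separability be read off directly from the covering balls?
\end{question}

Proposition~\ref{key} below does this. To a closed ball that misses $0$ we
attach a non-zero spectral projection, on whose range every element of the ball
is injective. We pick one minimal projection under each of these spectral
projections, whenever there is one. Baire's theorem then shows that the
projections picked have supremum $\one$, which gives both conclusions at once.
The full characterization follows in Theorem~\ref{main1}. No states, weights or
traces enter the argument. Baire category in a dual ball is a familiar tool in
the study of Daugavet-type properties, see e.g. \cite{AKMMS}; what we add is its
application to the common annihilator of the chosen minimal projections.

Sufficiency comes from the fact that $\one-2p$ is unitary for every projection
$p$, so that $2xp$ can serve as a centre for $x$. We do not claim this idea. It
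is a variant of the reflection used in \cite[Theorems 4.5 and 4.11]{HKL}, and
related truncation arguments appear in \cite{LLLZ,LMS} and
\cite[Section 2]{LS}. In \cite{HKL} the reflection is placed between two copies
of $|x|^{1/2}$ and estimated by submajorization. Placing it to the right of $x$
makes that step unnecessary.

The two arguments also give the quantitative result \cite[Theorem 3.5]{HKL} for
atomless algebras and the covering theorems \cite[Theorems 4.5 and 4.11]{HKL}
for symmetric spaces; see Proposition~\ref{atomless} and Theorem~\ref{main2}.
Neither is needed for Theorem~\ref{main1}.

\section{Preliminaries}\label{s:p}

We collect here the textbook facts that will be used; our reference is
\cite{KR}. Throughout, $\cM$ is a non-zero von Neumann algebra with identity
$\one$ and predual $\cM_*$, and $\norm{\cdot}_\infty$ is the operator norm. We
write $e^{|y|}$ for the spectral measure of $|y|$. The algebra is \emph{atomic}
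if every non-zero projection dominates a minimal one, and \emph{atomless} if it
has no minimal projections.

The central support of a minimal projection is minimal in the centre, and a
factor with a minimal projection is $*$-isomorphic to the algebra of all bounded
operators on a Hilbert space \cite[Sections 6.4--6.6]{KR}. Splitting off these
factors, we may and do assume that
\begin{equation}\label{dec}
\cM=\cM_c\oplus\bigoplus_{i\in I}B(\cH_i)
\quad\text{acts on}\quad
\cH=\cH_c\oplus\bigoplus_{i\in I}\cH_i ,
\end{equation}
where $\cM_c\subset B(\cH_c)$ is atomless. Either part may be absent. The
following statements are immediate from \eqref{dec}.

\begin{itemize}
\item[(A)] The minimal projections of $\cM$ are the rank one projections with
range in some $\cH_i$. The algebra is atomic if and only if $\cH_c=0$. In that
case $\cM_*$ is the $\ell_1$-sum of the trace classes on the spaces $\cH_i$, so
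it is separable if and only if $\cH$ is.

\item[(B)] A non-zero projection that dominates no minimal projection lies in
$\cM_c$. It is therefore orthogonal to all minimal projections. By repeated
splitting, it dominates an infinite sequence $\{q_j\}_{j\ge1}$ of pairwise
orthogonal non-zero projections. Note that $q_j\to0$ strongly, because
$\sum_j\norm{q_j\xi}^2\le\norm{\xi}^2$ for $\xi\in\cH$.
\end{itemize}

Closed balls of $\cM$ are compact in the weak operator topology
\cite[Theorem 5.1.3]{KR}. We use Baire's theorem in the following form: if
countably many closed sets cover a non-empty locally compact Hausdorff space,
then one of them has non-empty interior.

\section{The BCP of von Neumann algebras}

The characterization rests on one auxiliary result for each direction. We begin
with necessity.

\begin{proposition}\label{key}
If $\cM$ has the BCP, then $\one$ is the supremum of countably many minimal
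projections.
\end{proposition}

\begin{proof}
Let $C$ be the countable set of centres of the covering balls. For each $x$ of
norm one there is $y\in C$ with $\norm{x-y}_\infty<\norm{y}_\infty$. By
convexity, $\norm{tx-y}_\infty<\norm{y}_\infty$ for all $0<t\le1$. Hence the
closed balls with centre $y\in C$ and rational radius less than
$\norm{y}_\infty$ cover $\{x:0<\norm{x}_\infty\le1\}$. List them as
$B_1,B_2,\dots$, where $B_n$ has centre $y_n$ and radius $r_n$, and put
$$p_n:=e^{|y_n|}(r_n,\infty)\ne0 .$$
If $x\in B_n$ and $\xi\in p_n\cH$ is a unit vector, then
$\norm{x\xi}\ge\norm{y_n\xi}-r_n>0$. Thus
\begin{equation}\label{inj}
xq\ne0\quad\text{for every $x\in B_n$ and every non-zero projection $q\le p_n$.}
\end{equation}

Let $e_n$ be a minimal projection under $p_n$ if there is one, and let $e_n=0$
otherwise. Suppose that $e:=\bigvee_ne_n\ne\one$. Then
$$K:=\{x\in\cM:\ xe=0,\ 0<\norm{x}_\infty\le1\}$$
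is non-empty, as it contains $\one-e$. In the weak operator topology, $K$ is a
compact set with the point $0$ removed, so it is locally compact. It is covered
by the closed sets $B_n$. By Baire's theorem, some $B_n$ contains a non-empty
relatively open subset $U$ of $K$.

Fix $x\in U$. Since $xe_n=0$, \eqref{inj} forces $e_n=0$. By (B), we have
$p_ne=0$, and there are non-zero projections $q_j\le p_n$ tending strongly to
$0$. The contractions $x(\one-q_j)$ annihilate $e$ and converge strongly to
$x\ne0$. For large $j$ they therefore lie in $K$, and then in $U\subset B_n$.
But $x(\one-q_j)$ annihilates $q_j$, contrary to \eqref{inj}. Hence $e=\one$.
\end{proof}

For sufficiency we record a simple way of choosing centres.

\begin{lemma}\label{centres}
Let $Y$ be a separable subspace of a normed space $X$. Suppose that
$$\sup\{\norm{y}:\ y\in Y,\ \norm{x-y}\le1\}=2$$
for every $x\in X$ of norm one. Then $X$ has the UBCP.
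\end{lemma}

\begin{proof}
Take a countable dense subset of $\{y\in Y:\norm{y}>3/2\}$. The balls of radius
$5/4$ about its points cover the unit sphere, and each of them misses the open
ball of radius $1/4$ about $0$.
\end{proof}

We can now prove the theorem of Huang, Kudaybergenov and Liu.

\begin{theorem}\label{main1}
For a von Neumann algebra $\cM$, the following are equivalent:
\begin{enumerate}
\item $\cM$ has the UBCP;
\item $\cM$ has the BCP;
\item $\cM$ is atomic and $\cM_*$ is separable.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. By Proposition~\ref{key} and (A), countably many vectors
from the spaces $\cH_i$ span a dense subspace of $\cH$. So $\cH_c=0$ and $\cH$
is separable, which is (3) by (A).

$(3)\Rightarrow(1)$. By (A), $\cH=\bigoplus_i\cH_i$ is separable. Joining
orthonormal bases of the spaces $\cH_i$, we obtain finite rank projections
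$p_k\in\cM$ with $p_k\uparrow\one$. If $\norm{x}_\infty=1$, then
$$\norm{x-2xp_k}_\infty=\norm{x(\one-2p_k)}_\infty=1
\quad\text{and}\quad \norm{2xp_k}_\infty\to2 .$$
The operators $2xp_k$ lie in the space $Y$ of compact operators belonging to
$\cM$, which is separable. Lemma~\ref{centres} applies.
\end{proof}

For atomless algebras, \cite[Theorem 3.5]{HKL} measures how badly the BCP fails.
The category argument gives that estimate as well, with no error term. The
statement can also be derived from \cite{Oikhberg} and \cite[Lemma 2.12]{KSSW}.

\begin{proposition}\label{atomless}
Let $\cM$ be atomless and let $\{y_n\}_{n\ge1}\subset\cM$. There is $g\in\cM$
with $\norm{g}_\infty=1$ such that $\norm{g-y_n}_\infty=\norm{y_n}_\infty+1$ for
all $n$.
\end{proposition}

\begin{proof}
Give the closed unit ball $K$ of $\cM$ the weak operator topology. We claim
that, for $y\in\cM$ and $0<s<\norm{y}_\infty$, the closed set
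$$F(y,s):=\{x\in K:\ \norm{x-y}_\infty\le s+1\}$$
has empty interior in $K$. Let $y=u|y|$ be the polar decomposition. By (B),
there are pairwise orthogonal non-zero projections $q_j\le e^{|y|}(s,\infty)$.
Since $q_j\le u^*u$, the projections $f_j:=uq_ju^*$ are pairwise orthogonal too.
For $x\in K$, put
$$x_j:=(\one-f_j)\,x\,(\one-q_j)-uq_j .$$
The two terms are contractions with orthogonal right supports and orthogonal
left supports, so $x_j\in K$. Moreover, $x_j\to x$ strongly. For a unit vector
$\xi\in q_j\cH$ we have $x_j\xi=-u\xi$ and $\norm{u\xi}=1$, whence
$$\norm{y-x_j}_\infty\ge\langle y\xi+u\xi,u\xi\rangle
=\langle|y|\xi,\xi\rangle+1>s+1 .$$
Thus $x_j\notin F(y,s)$, and the claim follows.

By Baire's theorem, some $g\in K$ lies outside all the sets $F(y,s)$ with
$y\in\{\one,y_1,y_2,\dots\}$ and rational $s\in(0,\norm{y}_\infty)$. Then
$\norm{g-y}_\infty=\norm{y}_\infty+1$ for each non-zero $y$ in this list. Taking
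$y=\one$ gives $\norm{g}_\infty=1$, which also settles the case $y_n=0$.
\end{proof}

\section{The BCP of noncommutative symmetric spaces}

Let $\tau$ be a faithful normal semifinite trace on $\cM$. We write
$S(\cM,\tau)$ for the algebra of $\tau$-measurable operators, $\mu(x)$ for the
singular value function of $x$, and $\cF(\tau)$ for the ideal of bounded
operators in $\cM$ with $\tau$-finite support; see \cite{DP,DPS}. A Banach space
$E\subset S(\cM,\tau)$ is \emph{symmetric} if, whenever $x\in E$ and
$y\in S(\cM,\tau)$ satisfy $\mu(y)\le\mu(x)$, we have $y\in E$ and
$\norm{y}_E\le\norm{x}_E$. Its norm is a \emph{Fatou norm} if
$0\le x_\alpha\uparrow x$ in $E$ implies $\norm{x_\alpha}_E\uparrow\norm{x}_E$.

We need three standard facts from \cite{DP,DPS}. First,
$\norm{axb}_E\le\norm{a}_\infty\norm{x}_E\norm{b}_\infty$ for $a,b\in\cM$ and
$x\in E$. Second, $\mu(|a|)=\mu(a)$ and $\mu(a^*a)=\mu(aa^*)$ for
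$a\in S(\cM,\tau)$. Third, $a^*p_\alpha a\uparrow a^*a$ for such $a$ and any
net of projections $p_\alpha\uparrow\one$.

\begin{theorem}\label{main2}
A symmetric space $E\subset S(\cM,\tau)$ with a Fatou norm has the UBCP in each
of the following cases:
\begin{enumerate}
\item $E\cap\cF(\tau)$ is separable for $\norm{\cdot}_E$;
\item $\cM$ is atomic and $\cM_*$ is separable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x=u|x|$ have norm one in $E$, and let $p_\alpha\uparrow\one$ be
projections. Then $\norm{x-2xp_\alpha}_E=\norm{x(\one-2p_\alpha)}_E\le1$. Since
$u^*x=|x|$ and the norm is a Fatou norm,
$$1\ge\norm{xp_\alpha}_E\ge\norm{p_\alpha|x|p_\alpha}_E
=\norm{|x|^{1/2}p_\alpha|x|^{1/2}}_E\uparrow1 .$$
By Lemma~\ref{centres}, it is enough to choose the $p_\alpha$ so that all
$xp_\alpha$ lie in a separable subspace $Y$ that does not depend on $x$.

In case (1), use all $\tau$-finite projections dominated by $e^{|x|}[0,m]$ for
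some $m$. This family is upward directed, and its supremum is $\one$ by
semifiniteness. We may take $Y=E\cap\cF(\tau)$.

In case (2), use the projections $p_k$ from the proof of Theorem~\ref{main1}.
They are finite sums from a fixed countable family $\{e_j\}$ of minimal
projections. For $y\in Ee_j$, the operator $|y|$ is affiliated with
$e_j\cM e_j=\mathbb{C}e_j$. So $y$ is bounded, has rank at most one, and
$|y|=\norm{y}_\infty e_j$. Hence on $Ee_j$ the norm $\norm{\cdot}_E$ is a
constant multiple of $\norm{\cdot}_\infty$, and $Ee_j$ is separable because
$\cH$ is. We may take for $Y$ the linear span of the spaces $Ee_j$.
\end{proof}

\begin{remark}
Case (2) contains \cite[Theorem 4.11]{HKL}, where $E$ is also assumed to be
strongly symmetric. In \cite[Theorem 4.5]{HKL}, the trace is separable, $E$ is
strongly symmetric with a Fatou norm, and the closure of $\cF(\tau)$ in $E$
equals the space $E^{oc}$ of elements of order continuous norm. Under these
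assumptions $E^{oc}$ is separable \cite[Theorem 5.6.22]{DPS}, so that theorem is
contained in case (1).
\end{remark}

\end{document}
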